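# Huygens' Principle for Extended Kepler–Coulomb Wave Equations and the Modified Hadamard Conjecture in 4D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadamard asked which second order hyperbolic equations satisfy Huygens' principle. In 4 dimensions the known examples are the ordinary wave equation and the plane wave equations of Günther (1965), and the modified Hadamard conjecture asserts that, up to equivalence, there are no others. We disprove the conjecture by means of two explicit non-self-adjoint equations with real coefficients, on space-times of Petrov type D. They are related to the extended Kepler–Coulomb systems of Kalnins and Miller, in which the angles are rescaled by a parameter $k$. For the associated wave equations, in every even dimension, Huygens' principle forces the two radial operators to be linked by a raising operator of prescribed order. This happens only for $k=1$ and $k=1/2$, and we find all admissible couplings. We also solve Hadamard's problem, with arbitrary lower order terms, on all 4D space-times conformal to a product of two surfaces or to a symmetric space.

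## 1 Introduction

A wave operator on an $n$-dimensional Lorentzian manifold, of signature $(-,+,\dots,+)$, is an operator

$$L=g^{ab}(\nabla_a+A_a)(\nabla_b+A_b)+C \tag{1.1}$$

with real smooth coefficients. Every real scalar normally hyperbolic operator of 2nd order has this form. We call $L$ a *Huygens operator* if its advanced and retarded fundamental solutions are supported on the light cone. This definition, like every statement below, is local.

Two operators are *equivalent* if they are related by a change of coordinates, conjugation by a positive function and multiplication by a positive function. These operations preserve the Huygens property, the conformal class of $g$ and the 2-form $F=dA$. The operator is equivalent to a self-adjoint one exactly when $F=0$.

Huygens operators transmit sharp signals, and Hadamard [11] posed the problem of finding them all. He showed that $n$ must be even and at least 4. Nontrivial examples for $n\ge6$ go back to Stellmacher [21]. Large families have since been obtained from Darboux transformations and Calogero–Moser systems [2, 16].

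The physical case $n=4$ is much more rigid. For conformally flat metrics there is only the ordinary wave operator [10, 17]. In 1965 Günther [9] found that $\Box_g$ is a Huygens operator for each plane wave metric

$$g=-2\,du\,dv+\sum_{i,j=1}^2 a_{ij}(u)\,dy_i\,dy_j ,$$

and McLenaghan [18] proved that nothing else occurs for metrics conformal to vacuum solutions. The *modified Hadamard conjecture*, also called the Carminati–McLenaghan conjecture [4, 6, 7], says that every 4D Huygens operator is equivalent to $\Box_g$ for a flat or plane wave metric.

The conjecture has been studied one Petrov type at a time, both for general operators (1.1) and in the narrower self-adjoint class. It holds in general for types N and III [1, 20], and for self-adjoint operators in type D [5]. The work closest to ours is Chu's thesis [6] on general operators in type D. There an unpublished calculation of McLenaghan on symmetric type D space-times is confirmed, and is taken as a sign that counterexamples may exist. The suggestion to examine these space-times is therefore theirs. That work rests on necessary conditions, and we know of no earlier proof that a counterexample exists.

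Here we show that the equations

$$\Psi_{tt}-\Psi_{rr}+\frac1{2r}\Psi_t-\frac1{4r^2}\Big(\Delta_{S^2}+\frac34\Big)\Psi=0,\qquad r>0, \tag{1.2}$$

$$\Psi_{tt}-\Psi_{rr}-\frac1{2t}\Psi_r-\frac1{4t^2}\Big(\Delta_{H^2}-\frac34\Big)\Psi=0,\qquad t>0, \tag{1.3}$$

are counterexamples. The operators $\Delta_{S^2}$, $\Delta_{H^2}$ are the Laplacians of the unit sphere and the hyperbolic plane.

The use of rescaled angles is taken from Kalnins and Miller [14]. Following [22], they rescale the angles in the 3D Kepler–Coulomb system by rational numbers, which curves the space. They then obtain the structure of the system from products of raising and lowering factors belonging to different separated variables. The substitution $\Psi=re^{\omega t}\psi$ turns (1.2) into a quantum version of their 3-parameter system, with both angles rescaled by $1/2$, Coulomb coupling $\omega/2$ and no angular potential.

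We apply matched raising and lowering operators to the singularity of the fundamental solution. The one-variable operators and the angle doubling identity that we need are classical [13, 15]. The relevance of intertwining operators to Huygens' principle in flat space is known from [2, 16].

In Section 2 we recall Hadamard's criterion. In Section 3 we introduce the extended Kepler–Coulomb wave equations in all even dimensions and decide which of them satisfy Huygens' principle. In Section 4 we specialize to (1.2), (1.3) and add a direct verification that is independent of Section 3. In Section 5 we prove that there are no other new examples on decomposable or symmetric space-times. Section 6 lists what remains open.

## 2 Review of Hadamard's construction

Let $n=2m+4$. Fix a base point with normal coordinates $X^a$, and let $\Gamma=g_{ab}(0)X^aX^b$. Conjugating $L$ adds an exact form to $A$, so we may use the *radial gauge* $A_aX^a=0$. Set $U_0=|\det g(X)/\det g(0)|^{-1/4}$. For any function $W$,

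$$L(U_0W\Gamma^s)=\Gamma^sL(U_0W)+4sU_0\Gamma^{s-1}(X\cdot\partial+s+m+1)W. \tag{2.1}$$

Put $W_0=1$, and let $W_1,\dots,W_m$ be the unique smooth solutions of

$$4(m+1-j)(X\cdot\partial+j)W_j=U_0^{-1}L(U_0W_{j-1}). \tag{2.2}$$

Then $G=U_0\sum_{j=0}^mW_j\Gamma^{j-m-1}$ satisfies $LG=\Gamma^{-1}L(U_0W_m)$ off the cone. *Hadamard's criterion* [8, 10, 11] states that $L$ is a Huygens operator if and only if, for every base point,

$$L(U_0W_m)=0\quad\text{on the cone }\Gamma=0. \tag{2.3}$$

For analytic coefficients, (2.3) is equivalent to the following gauge independent condition.

**(H)** There is an analytic function $U$ with $U(0)\neq0$ such that $L(U\Gamma^{-m-1})$ extends analytically across the cone.

Indeed, an analytic function vanishing on the cone is divisible by $\Gamma$, so (2.3) implies (H). Conversely, assume (H) with $U(0)=1$. If $(X\cdot\partial+j)W=0$ on the cone, and either $j>0$ or $j=W(0)=0$, then $W$ vanishes on the cone. Applying this with (2.1) for $j=0,\dots,m$, we see that $U\Gamma^{-m-1}-G$ has no pole. Thus $LG$ is analytic, and (2.3) holds.

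For $n=4$ the criterion is $LU_0=0$ on the cone. The adjoint of $L$ is obtained by $A\to-A$, and by reciprocity of fundamental solutions it is a Huygens operator whenever $L$ is. Hence a 4D Huygens operator satisfies, in the radial gauge,

$$(\Box_g+A_aA^a+C)U_0=0,\qquad \nabla^a(U_0^2A_a)=0\qquad\text{on the cone}. \tag{2.4}$$

In Section 5 we will also use the first three classical necessary conditions in 4D [10, 19]:

$$C=-\frac R6,\qquad d{*F}=0,\qquad B_{ab}=-5T_{ab}. \tag{2.5}$$

Here $R$ is the scalar curvature, $B$ is the Bach tensor and $T_{ab}=F_{ac}F_b{}^c-\frac14g_{ab}F_{cd}F^{cd}$. All that we need about the factor $-5$ is that it is nonzero.

## 3 The extended Kepler–Coulomb wave equations

For even $n\ge4$, real $b$ and $k>0$, the extended Kepler–Coulomb wave equation is

$$\Psi_{tt}-\Psi_{rr}+\frac br\Psi_t-\frac1{r^2}\left[k^2\Big(\Delta_{S^{n-2}}-\frac{(n-3)^2}4\Big)+\frac14\right]\Psi=0. \tag{3.1}$$

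After multiplication by $-r^2$ it has the form $L\Psi=0$, with

$$g=\frac{-dt^2+dr^2}{r^2}+\frac{g_{S^{n-2}}}{k^2},\qquad A=\frac{b\,dt}{2r},\qquad C=\frac{1+b^2-k^2(n-3)^2}{4}. \tag{3.2}$$

It is convenient to treat a larger class of products $M_1\times M_2$, with $\dim M_j=2a_j+2$ for integers $a_j\ge0$. Thus $m=a_1+a_2$. Let $k_1$, $k_2$ be nonzero numbers, each real or imaginary. We assume:

- $M_1$ is Lorentzian, of constant curvature $-4k_1^2$.
- $M_2$ is Riemannian. It has constant curvature $4k_2^2$, or it is a complex, quaternionic or octonionic projective or hyperbolic space with sectional curvatures ranging from $k_2^2$ to $4k_2^2$.
- $C$ is constant and $F=e_1\omega_1+e_2\omega_2$. Here $e_j$ is a real constant, $\omega_j$ is the area form if $M_j$ is a surface, and $e_j=0$ otherwise.

Equation (3.1) has $k_1=1/2$ and $k_2=k/2$.

Let $\theta_1$ be proper time from the base point in $M_1$ and let $\theta_2$ be distance in $M_2$. The squares $\theta_j^2$ extend analytically to full neighborhoods of the base points, and $\Gamma=\theta_2^2-\theta_1^2$. The polar volume densities are proportional to

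$$\Theta_j=\sin^{2a_j+1}(k_j\theta_j)\cos^{2d_j+1}(k_j\theta_j),$$

where $d_j=a_j$ for constant curvature and $d_2=0,1,3$ in the other three cases [12].

Put $\varepsilon_1=-1$, $\varepsilon_2=1$. On a surface factor the metric and the radial gauge potential are

$$\varepsilon_j\,d\theta_j^2+\frac{\sin^2(2k_j\theta_j)}{4k_j^2}\,d\chi^2,\qquad \frac{e_j\sin^2(k_j\theta_j)}{2k_j^2}\,d\chi .$$

Hence $L$ acts on analytic functions of $\theta_1^2,\theta_2^2$ as

$$\sum_{j=1}^2\left[\varepsilon_j\Big(\partial_{\theta_j}^2+\frac{\Theta_j'}{\Theta_j}\partial_{\theta_j}\Big)+\frac{e_j^2}{4k_j^2}\tan^2(k_j\theta_j)\right]+C .$$

Define

$$H^{k}_{a,b}=-\partial_\theta^2+\frac{k^2(a^2-\frac14)}{\sin^2(k\theta)}+\frac{k^2(b^2-\frac14)}{\cos^2(k\theta)} .$$

Conjugation by $\sqrt{\Theta_1\Theta_2}$ brings the radial form of $L$ to

$$H_1-H_2+\mu,\qquad H_j=H^{k_j}_{a_j,b_j}=-\partial_{\theta_j}^2+V_j(\theta_j),\qquad \mu=C-k_1^2c_1+k_2^2c_2. \tag{3.3}$$

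If $\dim M_j>2$ then $b_j=d_j$ and $c_j=(a_j+b_j+1)^2$. For surface factors,

$$b_1=\frac{e_1}{2k_1^2},\qquad b_2=\frac{ie_2}{2k_2^2},\qquad c_j=1+b_j^2 .$$

For (3.1) we have $a_1=0$, $b_1=\pm b$, $a_2=b_2=m$ and $\mu=0$.

By a *kernel of type* $(a_1,a_2)$ we mean a function

$$\mathcal G=\frac{\theta_1^{a_1+1/2}\,\theta_2^{a_2+1/2}\,U(\theta_1^2,\theta_2^2)}{(\theta_2^2-\theta_1^2)^{a_1+a_2+1}},\qquad U\text{ analytic},\quad U(0,0)\ne0 .$$

The function $U_0$ depends only on $\theta_1^2,\theta_2^2$, and by (2.2) so do the $W_j$. It follows from (2.3) and (H) that $L$ is a Huygens operator if and only if $(H_1-H_2+\mu)\mathcal G$ has no pole along $\theta_1^2=\theta_2^2$, for some kernel $\mathcal G$ of type $(a_1,a_2)$.

### 3.1 Raising and lowering operators

Suppose $\mu=0$. We first take both radial operators with the same scale $k_1$.

Let $z=\cos^2(k_1\theta_1)$ and $w=\cos^2(k_1\theta_2)$. For any $\beta$, the function

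$$\mathcal G_\beta=\sqrt{\sin(2k_1\theta_1)\sin(2k_1\theta_2)}\;\Phi,\qquad \Phi=\frac{(z/w)^{\beta/2}}{z-w},$$

is a kernel of type $(0,0)$. With $D_z=z\partial_z$ we have

$$\sin^{-1/2}(2k_1\theta_1)\,H^{k_1}_{0,\beta}\,\sin^{1/2}(2k_1\theta_1)=k_1^2(2D_z+1)^2-\frac{k_1^2}{z}(4D_z^2-\beta^2).$$

Since $\Phi$ is homogeneous of degree $-1$, we have $(2D_z+1)^2\Phi=(2D_w+1)^2\Phi$. Further,

$$\frac1z(4D_z^2-\beta^2)\Phi=4\Big(\frac zw\Big)^{\beta/2}\frac{(1-\beta)z+(1+\beta)w}{(z-w)^3}=\frac1w(4D_w^2-\beta^2)\Phi .$$

Thus

$$\big(H^{k_1}_{0,\beta}(\theta_1)-H^{k_1}_{0,\beta}(\theta_2)\big)\mathcal G_\beta=0. \tag{3.4}$$

Now define

$$X^\pm_{a,b}=\pm\partial_\theta-k_1\Big(a+\frac12\Big)\cot(k_1\theta)+k_1\Big(b+\frac12\Big)\tan(k_1\theta).$$

Multiplying out gives

$$X^-_{a,b}X^+_{a,b}=H^{k_1}_{a,b}-k_1^2(a+b+1)^2,\qquad X^+_{a,b}X^-_{a,b}=H^{k_1}_{a+1,b+1}-k_1^2(a+b+1)^2 .$$

Since $H^{k_1}_{a,b}$ is even in $b$, we obtain

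$$H^{k_1}_{a+1,b\pm1}\,X^+_{a,\pm b}=X^+_{a,\pm b}\,H^{k_1}_{a,b}. \tag{3.5}$$

Moreover,

$$X^+_{a,b}\big(\theta^{a+1/2}f(\theta^2)\big)=\theta^{a+3/2}\big(2f'(\theta^2)+q(\theta^2)f(\theta^2)\big),$$

with $q$ analytic. So $X^+_{a_j,b}$, applied in the variable $\theta_j$, takes a kernel to a kernel with $a_j$ raised by 1. It multiplies $U(0,0)$ by $\pm2(a_1+a_2+1)\neq0$.

Let $I_l=\{-l,-l+2,\dots,l\}$. Apply $a_1$ of the operators (3.5) to $\mathcal G_\beta$ in the first variable and $a_2$ of them in the second. We get a kernel of type $(a_1,a_2)$ annihilated by

$$H^{k_1}_{a_1,\beta+i_1}(\theta_1)-H^{k_1}_{a_2,\beta+i_2}(\theta_2),$$

for any $i_1\in I_{a_1}$, $i_2\in I_{a_2}$. The difference $i_1-i_2$ runs over $I_m$, and $\beta$ is arbitrary. Hence $L$ is a Huygens operator if, for one choice of sign,

$$k_1^2=k_2^2,\qquad \pm b_1-b_2\in I_m. \tag{3.6}$$

There is a second way to match the operators. The identity $\csc^2\theta+\sec^2\theta=4\csc^2(2\theta)$ gives

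$$H^{k_2}_{a,a}=H^{2k_2}_{a,1/2}. \tag{3.7}$$

This applies to $H_2$ when $M_2$ has constant curvature and $e_2=0$. In that case $L$ is also a Huygens operator if

$$k_1^2=4k_2^2,\qquad \pm b_1-\tfrac12\in I_m. \tag{3.8}$$

### 3.2 Structure relations forced by Huygens' principle

Conversely, let $L$ be a Huygens operator, with kernel $\mathcal G$. For $f$ holomorphic near a small $\theta_0>0$ define

$$(\mathcal Jf)(\theta_1)=\operatorname{Res}_{\theta_2=\theta_1}\mathcal G(\theta_1,\theta_2)f(\theta_2).$$

The pole has order exactly $m+1$, so $\mathcal J$ is a differential operator of order $m$. Write the residue as a contour integral and integrate by parts. Since $(H_1-H_2+\mu)\mathcal G$ has no pole, we find

$$(H_1+\mu)\mathcal J=\mathcal JH_2, \tag{3.9}$$

where all operators now act in a single variable $\theta$.

Write $\mathcal J=\sum_{i=0}^mh_i\partial_\theta^{m-i}$. By (3.9), $h_0$ is constant, say $h_0=1$, and

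$$2h_{i+1}'=-h_i''+(V_1+\mu)h_i-\sum_{l=0}^i\binom{m-l}{i-l}h_lV_2^{(i-l)},\qquad 0\le i\le m, \tag{3.10}$$

with $h_{m+1}=0$. Thus $\mathcal J$, and with it (3.9), continues along every path in the complex plane that avoids the poles of $V_1$, $V_2$.

On the ray $\theta_0+e^{i\pi/4}\mathbb R_+$ both potentials decay exponentially. By (3.10) each $h_i$ is a polynomial plus a term that decays exponentially with all its derivatives. The polynomial parts form an operator $\mathcal J_\infty\ne0$ with $[\partial_\theta^2,\mathcal J_\infty]=\mu\mathcal J_\infty$. Commutation with $\partial_\theta^2$ lowers the maximal degree of the coefficients, so $\mu=0$.

Next take any $\theta_*\in\mathbb C$ and put $\tau=\theta-\theta_*$. Then $V_j=(\nu_j^2-\frac14)\tau^{-2}+O(1)$, where

$$\nu_j=\begin{cases}a_j&\text{if }\sin(k_j\theta_*)=0,\\ b_j&\text{if }\cos(k_j\theta_*)=0,\\ 1/2&\text{otherwise.}\end{cases}$$

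Induction in (3.10) shows that $h_i$ is a polynomial in $\log\tau$ with meromorphic coefficients. It also shows that $h_i$ equals $\gamma_i\tau^{-i}$, for a constant $\gamma_i$, plus terms $\tau^p\log^q\tau$ with $p>-i$. Therefore $\mathcal J_0=\sum\gamma_i\tau^{-i}\partial_\tau^{m-i}$ intertwines the two operators $-\partial_\tau^2+(\nu_j^2-\frac14)\tau^{-2}$.

We have $\mathcal J_0\tau^{\lambda+1/2}=P(\lambda)\tau^{\lambda+1/2-m}$ with $P$ monic of degree $m$, and the intertwining relation reads

$$P(\lambda)\big((\lambda-m)^2-\nu_1^2\big)=P(\lambda-2)\big(\lambda^2-\nu_2^2\big).$$

Let $l\ge0$ be the least integer with $P(\nu_2+2l)\ne0$. Then $l\le m$, and the right side vanishes at $\lambda=\nu_2+2l$. Hence $\nu_2+2l-m=\pm\nu_1$. Thus at every point $\theta_*$, for one choice of sign,

$$\pm\nu_1-\nu_2\in I_m. \tag{3.11}$$

Since $\nu_1$ is always real, $b_2$ is real. This means that $e_2=0$ and $b_2\in\mathbb Z$, so $\nu_2$ is an integer precisely on $\frac{\pi}{2k_2}\mathbb Z$. The number $\nu_1$ is an integer precisely on $\frac{\pi}{2k_1}\mathbb Z$ if $b_1\in\mathbb Z$, and on $\frac{\pi}{k_1}\mathbb Z$ otherwise. By (3.11) the two sets coincide. So $k_1^2=k_2^2$ in the first case and $k_1^2=4k_2^2$ in the second. Taking $\theta_*=\pi/(2k_1)$ in (3.11) now gives (3.6) or (3.8), respectively.

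In summary:

**Theorem 1.** *Let $L$ be as in this section, and suppose that $M_2$ has constant curvature or that $b_1\in\mathbb Z$. Then $L$ is a Huygens operator if and only if $\mu=e_2=0$ and one of (3.6), (3.8) holds. In particular, (3.1) satisfies Huygens' principle exactly in the cases*

$$k=1,\quad |b|=0,2,\dots,n-4,\qquad\text{and}\qquad k=\frac12,\quad |b|=\frac12,\frac32,\dots,\frac{n-3}2 .$$

## 4 The special case $n=4$, $k=1/2$

For $n=4$ the case $k=1$ gives the ordinary wave equation, while $k=b=1/2$ gives (1.2). Let $K_j$ denote the Gaussian curvature of $M_j$. The data for the two new equations are:

| equation | metric | $K_1$ | $K_2$ | $A$ | $C$ |
|---|---|---|---|---|---|
| (1.2) | $r^{-2}(-dt^2+dr^2)+4g_{S^2}$ | $-1$ | $1/4$ | $dt/(4r)$ | $1/4$ |
| (1.3) | $t^{-2}(-dt^2+dr^2)+4g_{H^2}$ | $1$ | $-1/4$ | $dr/(4t)$ | $-1/4$ |

Both satisfy (3.8) with $m=0$. Up to scale they are its only solutions with $m=\mu=e_2=0$, because a reflection of $M_1$ reverses the sign of $b_1$.

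We now verify (H) for (1.2) directly. Let the base point have coordinates $t_0$, $r_0$ in $M_1$, and set

$$x=\sqrt{\frac{(r+r_0)^2-(t-t_0)^2}{4rr_0}}=\cos\frac{\theta_1}2,\qquad y=\cos\frac{\theta_2}2,\qquad \phi=\frac{r^{1/4}}{\sqrt{r+r_0+t-t_0}} .$$

Thus $y$ is the cosine of the angular distance on the unit sphere. The operator is

$$L=Q+\frac14\Delta_{S^2}+\frac3{16},\qquad Q=r^2\Big(\partial_r^2-\partial_t^2-\frac1{2r}\partial_t\Big).$$

Differentiation gives

$$Q\phi=-\frac3{16}\phi,\qquad Q(\phi x)=\frac5{16}\phi x,\qquad r^2(x_r^2-x_t^2)=\frac{x^2-1}4 .$$

Hence, for any function $h(x,y)$,

$$L(\phi h)=\frac\phi4\Big[\partial_y(1-y^2)\partial_y-\partial_x(1-x^2)\partial_x\Big]h .$$

Each of the two Legendre operators takes $(x-y)^{-1}$ to $2(1-xy)(x-y)^{-3}$. Therefore

$$L\Big(\frac{\phi}{x-y}\Big)=0. \tag{4.1}$$

Now $x-y$ equals $\Gamma=\theta_2^2-\theta_1^2$ times an analytic function whose value at the base point is $1/8$. So (4.1) establishes (H).

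For (1.3), interchange $t$ and $r$, take $y=\cosh(\theta_2/2)$ and replace $\Delta_{S^2}$ by $-\Delta_{H^2}$. Then $x=\cosh(\theta_1/2)$, and the calculation is the same.

In both cases $F\ne0$. Moreover, the Weyl tensor of a product of surfaces satisfies

$$W_{abcd}W^{abcd}=\frac43(K_1+K_2)^2,$$

and is of type D when $K_1+K_2\ne0$. Here this scalar equals $3/4$, whereas it vanishes for every metric conformal to a plane wave. The normalization $W_{abcd}W^{abcd}=3/4$ also fixes the metric within its conformal class. The sign of $R$ then distinguishes (1.2) from (1.3). We have proved:

**Theorem 2.** *Equations (1.2) and (1.3) satisfy Huygens' principle. They are inequivalent to each other, and their metrics are not conformal to flat or plane wave metrics on any open set. The modified Hadamard conjecture for the operators (1.1) is false.*

## 5 Huygens operators on decomposable 4D space-times

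Now let $L$ be any Huygens operator whose metric $g=g_1+g_2$ is a product of a Lorentzian and a Riemannian surface. The curvatures $K_j$ and the coefficients $A$, $C$ are only assumed smooth.

Let $\Delta_j$ be the Laplace–Beltrami operator of $g_j$, and let $\circ$ denote the trace-free part on a factor. The Schouten tensor is $\frac16(2K_1-K_2)g_1+\frac16(2K_2-K_1)g_2$, from which

$$B=-\frac13(\nabla^2K_1)^\circ-\frac13(\nabla^2K_2)^\circ+\frac16\big(\Delta_1K_1+K_1^2-\Delta_2K_2-K_2^2\big)(g_1-g_2). \tag{5.1}$$

On either factor we use polar coordinates about an arbitrary base point, inside the future cone in the case of $M_1$. Dropping the index $j$, we write the metric as

$$\varepsilon\,d\theta^2+f^2d\chi^2,\qquad f=\theta e^{\ell}.$$

This factor contributes $e^{-\ell/2}$ to $U_0$. Put $\kappa=\varepsilon K$ and denote $\partial_\theta$ by a prime. The Jacobi equation is $\ell''+2\ell'/\theta+\ell'^2=-\kappa$. For the Taylor coefficients in $\theta$ it gives

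$$\begin{gathered}\kappa_0=-6\ell_2,\qquad \kappa_1=-12\ell_3,\qquad \kappa_2=-20\ell_4-4\ell_2^2,\\ \kappa_3=-30\ell_5-12\ell_2\ell_3,\qquad \kappa_4=-42\ell_6-16\ell_2\ell_4-9\ell_3^2 .\end{gathered} \tag{5.2}$$

Let $N=\partial_\chi$ on $M_1$ and $N=-i\partial_\chi$ on $M_2$. The $p$th Taylor coefficient of a smooth function is a sum of eigenfunctions of $N$ with eigenvalues in $I_p$. We call these eigenvalues *weights*. By (5.2), $\ell_p$ has weights in $I_{p-2}$. In particular $\ell_3=\lambda_++\lambda_-$, where $\lambda_\pm$ has weight $\pm1$. These two terms represent the two null components of $dK$ at the base point.

### 5.1 The Maxwell field

With null coordinates $u$, $v$ on $M_1$, write

$$F=e_1\omega_1+e_2\omega_2+du\wedge\alpha+dv\wedge\beta,$$

where $e_j$ are functions and $\alpha$, $\beta$ are 1-forms along $M_2$. We claim that $\alpha=\beta=0$. Suppose instead that $\alpha\ne0$ on some product neighborhood.

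The mixed components of (5.1) vanish. The restriction of $T(\partial_u,\cdot)$ to $M_2$ has squared length $(e_1^2+e_2^2)|\alpha|^2$, so (2.5) gives $e_1=e_2=0$. The equations $dF=d{*F}=0$ then show that $\alpha$ and its rotation $*_2\alpha$ are closed along $M_2$. Also $|\alpha|^2=T(\partial_u,\partial_u)$ is constant along $M_2$, by (5.1). A closed orthogonal coframe of constant length provides Cartesian coordinates. Hence $M_2$ is flat and $\alpha$ is parallel along it.

By (5.1) the $M_2$ block of $T$ is now a multiple of $g_2$. So the symmetric product $\alpha\beta$ is a multiple of a definite form, which forces $\beta=0$. From $dF=0$ we get $\partial_v\alpha=0$. In Cartesian coordinates $y_1,y_2$ on $M_2$ we can therefore take

$$A=\sum_i\psi^i(u)\,dy_i .$$

Then $T=|\alpha|^2du^2$, and the last term of (5.1) yields

$$\Delta_1K_1+K_1^2=0. \tag{5.3}$$

Put the base point at $y=0$. In normal coordinates $X$ on $M_1$ let $\bar\psi^i(X)=\int_0^1\psi^i(sX)\,ds$. The radial gauge potential is

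$$\sum_i\big[(\psi^i-\bar\psi^i)\,dy_i-y_i\,d\bar\psi^i\big].$$

For fixed timelike $X$, the points of the cone form a circle about $y=0$. The second equation of (2.4) thus gives, for each $\psi=\psi^i$,

$$\partial_\theta(\theta\,\partial_\theta\bar\psi)=N(\theta f^{-2}N\bar\psi).$$

The Taylor coefficients on the right have no part of weight 0. Since $\bar\psi_p=\psi_p/(p+1)$, the same is true of the Taylor coefficients $\psi_p$ for $p\ge1$.

Choose $i$ with $d\psi\ne0$ at the base point. Because $\psi$ depends only on $u$, we can orient $\chi$ so that

$$\theta\,\partial_\theta\psi=e^{-\ell}N\psi .$$

At order $\theta$ this says that the nonzero coefficient $\psi_1$ has weight 1. At order $\theta^4$ it reads

$$4\psi_4=N\psi_4-\ell_2N\psi_2-\ell_3\psi_1 .$$

The part of weight 0 gives $\lambda_-\psi_1=0$, that is, $\partial_vK_1=0$ at the base point.

The base point was arbitrary, so $\Delta_1K_1=0$, and $K_1=0$ by (5.3). But then $B=0$, so $T=0$ and $\alpha=0$, a contradiction. The same argument applies to $\beta$.

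Thus $F=e_1\omega_1+e_2\omega_2$. The equations $dF=d{*F}=0$ show that $e_1$ and $e_2$ are constants.

### 5.2 The curvatures

By (2.5), $C=-(K_1+K_2)/3$. On each factor the radial gauge potential is $h\,d\chi$, with $h=e_j\int_0^\theta f\,d\theta$. The first equation of (2.4) becomes

$$w_1(\theta,\chi_1)+w_2(\theta,\chi_2)=0,\qquad w_j=e^{\ell/2}\Big(\Delta_j-\frac{K_j}3+\frac{h^2}{f^2}\Big)e^{-\ell/2}. \tag{5.4}$$

The angles $\chi_1$, $\chi_2$ vary independently, so each $w_j$ depends on $\theta$ alone. Using the Jacobi equation to eliminate $K$, we find

$$\varepsilon w=-\frac{\ell''}6+\frac{\ell'}{6\theta}+\frac{\ell'^2}{12}+\frac{e^{-2\ell}}{\theta^2}\Big(\frac12N^2\ell-\frac34(N\ell)^2\Big)+\varepsilon\frac{h^2}{f^2}.$$

The last term is independent of $\chi$ through order $\theta^4$. Write $\equiv$ for equality modulo terms of weight 0. The coefficients of $\theta^2$ and $\theta^3$ give

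$$\Big(\frac12N^2-\frac43\Big)\ell_4\equiv0,\qquad \Big(\frac12N^2-\frac52\Big)\ell_5\equiv0 .$$

Hence $\ell_4$ and $\kappa_2$ have weight 0, and $\ell_5=0$. The coefficient of $\theta^4$ then gives

$$\Big(\frac12N^2-4\Big)\ell_6-\frac14\ell_3^2-\frac34(N\ell_3)^2\equiv0. \tag{5.5}$$

By (5.2), the equation $\ell_5=0$ says that $\kappa'''=-\kappa\kappa'$ at $\theta=0$. Any point of the geodesic can serve as base point, so this holds along the whole geodesic. Differentiating, we get $24\kappa_4=-\kappa_1^2-2\kappa_0\kappa_2$. Thus $\kappa_4\equiv-6\ell_3^2$, and $\ell_6\equiv-\ell_3^2/14$ by (5.2). Equation (5.5) becomes

$$-\frac67\big(\lambda_+^2+\lambda_-^2\big)\equiv0 .$$

The two terms have different nonzero weights, so $\lambda_\pm=0$. Therefore $K_1$ and $K_2$ are constant.

If $K_j=0$ then $w_j=e_j^2\theta^2/4$. If $K_j\ne0$ then, by (3.3), $w_j$ equals $-\varepsilon_j\big(V_j+\frac1{4\theta^2}\big)$ plus a constant, and this function has a pole at $\theta=\pi/k_j$. So (5.4) requires that both curvatures vanish or that neither does.

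If both vanish then $B=0$. For a real 2-form, $T=0$ implies $F=0$, so $L$ is equivalent to the ordinary wave operator. If neither vanishes then Theorem 1 applies with $m=0$. Case (3.6) gives $F=0$ and $K_1+K_2=0$, which is the conformally invariant operator of a conformally flat metric. Case (3.8) gives the two equations of Section 4.

Finally, a locally symmetric Lorentzian 4-manifold is conformally flat, a product of two surfaces or a plane wave [3]. In the first and last cases $B=0$, so (2.5) gives $F=0$ and $C=-R/6$.

In summary:

**Theorem 3.** *Let $L$ be a 4D wave operator with arbitrary smooth real lower order terms. If its metric is conformal to a product of two surfaces, then $L$ is a Huygens operator if and only if it is locally equivalent to the ordinary wave operator or to the operator of (1.2) or (1.3). If the metric is conformal to a locally symmetric one, the same holds with Günther's plane wave operators added to the list.*

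The first class contains every warped product $g_1+\rho^2g_2$ with $\rho$ a positive function on $M_1$. In particular it contains all spherically symmetric space-times, away from their centers.

## 6 Final comments

Günther's list of 4D Huygens operators is incomplete, and on decomposable and symmetric space-times exactly two operators must be added. Both owe their existence to (3.7): a Coulomb term of the right strength makes the radial operator of a surface agree with that of an uncharged surface of twice the radius.

In [14] every rational rescaling gives a superintegrable system, because the raising symmetries may have any order. Huygens' principle selects $k=1$ and $k=1/2$, because it requires an intertwining operator in a single variable, so that the singular points of integer index of the two radial operators must coincide.

We have not solved Hadamard's problem in full. The examples are not self-adjoint, and they leave the self-adjoint form of the conjecture undecided. It is also natural to ask whether (1.2) and (1.3) are the only Huygens equations of type D. By Theorem 3, any other would have a metric that is not conformal to a product of two surfaces.
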